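\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rsp}{W$k$S-RSP}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\title{An Elimination Approach to Weighted $k$-server\\ with a Revealed Service Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-server problem with a \textit{revealed service pattern}, the adversary tells the algorithm which of its servers move at each step, but not where they go. Ayyadevara, Chiplunkar, and Sharma (2024) gave a $2^{O(k^2)}$-competitive randomized algorithm for this problem on uniform metrics. Their proof relies on the dichotomy theorem of Bansal, Eli\'a\v{s}, and Koumoutsos (2017). Later work yields the result through recursively defined phases.

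We give a short self-contained proof that uses neither. We allow requests to be sets of points, and show that the lightest server can then be eliminated at the price of roughly squaring the size of the sets. Eliminating all $k$ servers gives the ratio $2^{k(k+1)/2}$. The argument is also sharp in two respects. As the weights become widely separated, its ratio converges to the known lower bound, and it determines the exact constant in the dichotomy theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the $k$-server problem of Manasse, McGeoch, and Sleator~\cite{MMS}, points of a metric space are requested one at a time. An online algorithm must bring one of its $k$ servers to each request before it sees the next, and it pays for the distance traveled. Its competitive ratio compares this cost with the cost of the best solution in hindsight. On a uniform metric, where distinct points are at distance one, this is the paging problem. We consider only uniform metrics, and only oblivious adversaries, which fix the input in advance. We write $H(n)=1+1/2+\cdots+1/n$.

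\subsection{Weighted \texorpdfstring{$k$}{k}-server}

In the weighted problem, each movement of server $i$ costs $w_i$, where $0\le w_1\le\cdots\le w_k$. The deterministic competitive ratio is doubly exponential in $k$, by the algorithm of Fiat and Ricklin~\cite{FR} and the lower bound of Bansal, Eli\'a\v{s}, and Koumoutsos~\cite{BEK}. For randomized algorithms, Ayyadevara and Chiplunkar~\cite{AC} proved a lower bound of $\Omega(2^k)$.

Ayyadevara, Chiplunkar, and Sharma~\cite{ACS} split the problem into deciding when the servers move and deciding where they move. The second part is \textit{Weighted $k$-server -- Revealed Service Pattern} (\rsp), and their main theorem is that it has a $2^{O(k^2)}$-competitive randomized algorithm. Their proof starts from the dichotomy theorem of~\cite{BEK}: given the times at which servers move, the heaviest server can be either anywhere or at one of at most $2^{2^{k+3\log k}}$ points. They extend this theorem to the lighter servers by splicing solutions. They then prove that each of their servers is uniformly distributed over its possible positions, conditioned on the heavier ones.

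Stronger results have appeared since. Bijoy, Mondal, and Chiplunkar~\cite{BMC} obtained the ratio $\exp(O(k^2))$ for weighted $k$-server itself. Hwang~\cite{Hwang} improved the guarantee to $20^k\cdot\mathrm{OPT}+10^kw_k$. This implies the theorem of~\cite{ACS}, because neither $\mathrm{OPT}$ nor $w_k$ exceeds the cost of the revealed pattern. Both proofs round the weights, parse the input into recursively defined phases, bound the offline cost of a phase from below, and combine many simulated algorithms. For arbitrary metrics, ratios depending only on $k$ were recently obtained in~\cite{Bienkowski,Celli}, but these are far larger.

\subsection{Our Contributions}

We prove the theorem of~\cite{ACS} by induction on the number of servers. To make the induction work, we generalize the problem. In the problem of \textit{width} $b$, the adversary requests sets of at most $b$ points, and each requested set must contain a server. Width one captures \rsp. Define
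\[
f(b)=\left\lfloor\frac{(b+2)^2}{4}\right\rfloor,\qquad n_0=1,\qquad n_{j+1}=f(n_j).
\]

\paragraph*{Eliminating a server.}
Suppose that some sets with no common point are requested while the adversary stands still. Its lightest server cannot be in all of them, so their union contains one of its heavier servers. We may therefore pass this union, as a request, to an algorithm for the $k-1$ heavier servers. It suffices to do so for minimal families with no common point, whose unions have at most $f(b)$ points. The sets that our heavier servers then miss have a common point, and we send our lightest server to a random such point. This gives the following theorem, in which $\beta=1$ is always allowed.

\begin{restatable}[Elimination Theorem]{theorem}{elimthm}\label{thm:elim}
Let $k,b\ge1$, and let $\beta\ge1$ satisfy $w_i\ge\beta w_1$ for all $i\ge2$. If there is an $\alpha$-competitive algorithm for width $f(b)$ and weights $w_2,\ldots,w_k$, then there is an algorithm for width $b$ and weights $w_1,\ldots,w_k$ with competitive ratio $\max\{H(b),\,(1+H(b)/\beta)\,\alpha\}$.
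\end{restatable}

Applying it $k$ times proves the main theorem of~\cite{ACS}, with an explicit ratio and no additive constant.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For all weights and every uniform metric, \rsp\ admits a $2^{k(k+1)/2}$-competitive randomized algorithm.
\end{restatable}

The proofs of both theorems are in Section~\ref{sec:elim}, and they use no outside result. For arbitrary weights and large $k$, Hwang's ratio is better than ours. For widely separated weights, however, ours meets the lower bound of~\cite{AC,ACS} exactly.

\begin{restatable}{theorem}{tightthm}\label{thm:tight}
Fix $k$ and a uniform metric with more than $n_{k-1}$ points. As the integer $\beta$ tends to infinity, the randomized competitive ratio of \rsp\ with weights $1,\beta,\ldots,\beta^{k-1}$ tends to $H(n_{k-1})$.
\end{restatable}

The dichotomy theorem becomes a consequence of the argument. We derive it, with the optimal constant, in Appendix~\ref{app:dichotomy}.

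\paragraph*{Relation to earlier ideas.}
Requests that are sets were studied by Feuerstein~\cite{Feuerstein} and by Chiplunkar and Vishwanathan~\cite{CV}. Lemma~\ref{lem:conflict} is a classical bound on $\tau$-critical hypergraphs, which to our knowledge goes back to Erd\H{o}s and Gallai~\cite{EG}. Lemma~\ref{lem:chain} is the standard harmonic bound familiar from randomized paging~\cite{FKLMSY}. Paying this bound afresh whenever a heavier server moves is the accounting of~\cite{ACS}, and our algorithm, once unrolled, behaves much like theirs.

The new step is the reduction from $k$ servers to $k-1$, which is in the spirit of Davis--Putnam variable elimination~\cite{DP}. Its closest precursor is the \textit{request lists} of~\cite{BEK}, which also pass demands up to the heavier servers. A request list records the sets of points that would \emph{suffice} for those servers, and the difficulty lies in counting these sets. We record sets that those servers must \emph{hit}, and we never need to count them. Small infeasible families of requests also appear, for a different purpose, in the Witness Lemma of Celli et al.~\cite{Celli}.

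\section{Preliminaries}\label{sec:prelims}

\subsection{Service Patterns and Labelings}

Let $U$ be the set of points, finite or infinite, and let the time steps be $1,\ldots,T$. As in~\cite{ACS}, service patterns are hierarchical, and the adversary pays for all its servers at time $1$.

\begin{definition}[Service Pattern and Labeling~\cite{BEK,ACS}]
A \textit{service pattern} is a sequence $\ell_1,\ldots,\ell_T\in\{0,\ldots,k\}$ with $\ell_1=k$. Its $i$'th \textit{level} is the partition of the time steps into intervals in which a new interval starts at each $t$ with $\ell_t\ge i$. Its \textit{cost} is $\sum_{i=1}^kw_iN_i$, where $N_i$ is the number of intervals in level $i$. A \textit{labeling} assigns a point to every interval of every level. At time $t$, it places server $i$ at the label of the level-$i$ interval containing $t$.
\end{definition}

Thus only servers $1,\ldots,\ell_t$ of a labeling can move at time $t$. In particular, all its servers stand still throughout each level-$1$ interval.

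\subsection{Problem Definitions}

We say that some servers \textit{serve} a family of subsets of $U$ if every set in the family contains at least one of these servers.

\begin{definition}[Problem of Width $b$]
An \textit{instance} is a sequence $(\cF_t,\ell_t)_{t=1}^T$ with the following properties.
\begin{enumerate}
\item Each $\cF_t$ is a finite, possibly empty, family of nonempty subsets of $U$ of size at most $b$.
\item The sequence $\ell_1,\ldots,\ell_T$ is a service pattern that has a \textit{feasible} labeling, that is, one whose servers serve $\cF_t$ at every time $t$.
\end{enumerate}
An algorithm receives $(\cF_t,\ell_t)$ at time $t$ and must move its own servers so that they serve $\cF_t$. Its movements need not follow the pattern. It is \textit{$\alpha$-competitive} if, on every instance and from every initial configuration, its expected cost is at most $\alpha$ times the cost of the pattern.
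\end{definition}

The problem \rsp\ of~\cite{ACS} is the special case in which $\cF_t=\{\{\sigma_t\}\}$ for a requested point $\sigma_t$. We also allow $k=0$. In that case feasibility forces every $\cF_t$ to be empty, so doing nothing is $0$-competitive.

\section{Eliminating the Lightest Server}\label{sec:elim}

Section~\ref{sec:struct} proves two facts about finite sets. Section~\ref{sec:alg} describes the reduction, and Section~\ref{sec:analysis} bounds its cost.

\subsection{Structural Results}\label{sec:struct}

\begin{definition}[Conflict]
A \textit{conflict} is a finite nonempty family of nonempty sets that has no common point, although each of its nonempty proper subfamilies has one.
\end{definition}

Any finite nonempty family of nonempty sets with no common point contains a conflict: take a smallest nonempty subfamily with no common point.

\begin{lemma}\label{lem:conflict}
If every set in a conflict has at most $b$ points, then the union of the conflict has at most $f(b)$ points.
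\end{lemma}

\begin{proof}
Let the sets be $S_1,\ldots,S_m$, where necessarily $m\ge2$. For each $i$, choose a point $x_i$ common to all the sets other than $S_i$. Then $x_i\notin S_i$, so $x_1,\ldots,x_m$ are distinct. Each $S_i$ contains $m-1$ of these points, and hence at most $b-m+1$ other points. The size of the union is therefore at most
\[
m+m(b-m+1)=m(b+2-m)\le(b+2)^2/4.\qedhere
\]
\end{proof}

Give the points independent \textit{priorities}, uniform in $[0,1]$. For a finite nonempty set $Q$, let $\min Q$ denote its point of least priority, which is unique with probability one.

\begin{lemma}\label{lem:chain}
Let $Q_1\supseteq\cdots\supseteq Q_r$ be fixed nonempty sets with $|Q_1|\le b$. A server that occupies $\min Q_1,\ldots,\min Q_r$ in turn moves at most $H(b)$ times in expectation, even if its starting point depends on the priorities.
\end{lemma}

\begin{proof}
List the points of $Q_1$ as $q_1,q_2,\ldots$ so that every $Q_j$ is a prefix of the list. The server moves to $q_i$ at most once, since it then stays until $q_i$ drops out of the sets. It moves there only if $q_i=\min\{q_1,\ldots,q_i\}$, which has probability $1/i$. Summing over $i$ proves the lemma.
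\end{proof}

\subsection{Algorithm}\label{sec:alg}

Call servers $2,\ldots,k$ \textit{heavy}, and let $\cA'$ be an algorithm for width $f(b)$ and weights $w_2,\ldots,w_k$. Algorithm~\ref{alg:main} lets $\cA'$ control the heavy servers. It draws the priority of a point when the point first appears, independently of the random choices of $\cA'$.

\begin{algorithm}[ht]
\caption{Width $b$ with $k$ servers}\label{alg:main}
\begin{algorithmic}[1]
\FOR{$t=1$ to $T$}
\STATE \textbf{Input:} $(\cF_t,\ell_t)$.
\STATE $\cS_t\gets$ the family of all sets requested so far in the level-$1$ interval containing $t$.
\STATE $\cF'_t\gets\{\bigcup\mathcal{C}:\mathcal{C}\subseteq\cS_t\text{ is a conflict}\}$, and $\ell'_t\gets\max\{\ell_t-1,0\}$.
\STATE Pass $(\cF'_t,\ell'_t)$ to $\cA'$, which moves the heavy servers.
\STATE $\cM_t\gets$ the family of sets in $\cS_t$ that contain no heavy server.
\IF{$\cM_t\ne\emptyset$}
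\STATE Place server $1$ at $\min Q_t$, where $Q_t=\bigcap\cM_t$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The pattern $(\ell'_t)$ is the given pattern with level $1$ deleted, so its cost is $\sum_{i\ge2}w_iN_i$. We check that $\cA'$ receives a legal input, and that server $1$ has a point to go to.

\begin{lemma}\label{lem:valid}
The sequence $(\cF'_t,\ell'_t)_{t=1}^T$ is an instance of width $f(b)$ for the heavy servers.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:conflict} bounds the width. Take a feasible labeling of the given instance. Its servers stand still throughout each level-$1$ interval, so at time $t$ they serve all of $\cS_t$. In any conflict contained in $\cS_t$, some set misses the labeling's server $1$, and must therefore contain one of its heavy servers. Hence its heavy servers serve $\cF'_t$, and deleting level $1$ leaves a feasible labeling of the new sequence.
\end{proof}

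\begin{lemma}\label{lem:serves}
If $\cM_t\ne\emptyset$, then $1\le|Q_t|\le b$. Moreover, Algorithm~\ref{alg:main} serves $\cF_t$ at every time $t$.
\end{lemma}

\begin{proof}
The union of a conflict contained in $\cM_t$ would be a set in $\cF'_t$ with no heavy server. The heavy servers serve $\cF'_t$, so there is no such conflict. Thus, if $\cM_t$ is nonempty, then $Q_t$ is a nonempty subset of a requested set. Server $1$ serves $\cM_t$, and the heavy servers serve the rest of $\cS_t\supseteq\cF_t$.
\end{proof}

\subsection{Competitive Analysis}\label{sec:analysis}

\elimthm*

\begin{proof}
Fix an instance, and run Algorithm~\ref{alg:main} with an $\alpha$-competitive $\cA'$. Let $X$ be the number of movements of heavy servers and $C'$ their total cost, so that $w_1X\le C'/\beta$. The input passed to $\cA'$ depends only on the instance and not on any random choice. By Lemma~\ref{lem:valid}, we have $\E[C']\le\alpha\sum_{i\ge2}w_iN_i$.

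Condition on the random choices of $\cA'$. This fixes $X$, $C'$, and every $\cM_t$, and leaves the priorities independent and uniform. Start a new \textit{epoch} at each time $t$ at which $\ell_t\ge1$ or a heavy server moves. There are at most $N_1+X$ epochs.

Within an epoch, $\cS_t$ only grows and the heavy servers stand still, so $\cM_t$ only grows. Server $1$ does not move while $\cM_t$ is empty. From then on it follows the minima of the shrinking sets $Q_t$. By Lemmas~\ref{lem:chain} and~\ref{lem:serves}, it moves at most $H(b)$ times per epoch in expectation. Its expected cost is thus at most
\[
H(b)\,w_1(N_1+X)\le H(b)\,(w_1N_1+C'/\beta).
\]
Adding $C'$ and removing the conditioning, we find that the expected cost of the algorithm is at most
\[
H(b)\,w_1N_1+\left(1+\frac{H(b)}{\beta}\right)\alpha\sum_{i\ge2}w_iN_i.
\]
The pattern costs $w_1N_1+\sum_{i\ge2}w_iN_i$, and the theorem follows.
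\end{proof}

\mainthm*

\begin{proof}
Let $\beta\ge1$ satisfy $w_{i+1}\ge\beta w_i$ for all $i<k$; for example, take $\beta=1$. Start from the $0$-competitive algorithm for width $n_k$ and no servers. For $j=k-1,\ldots,0$ in turn, Theorem~\ref{thm:elim} gives an algorithm for width $n_j$ and weights $w_{j+1},\ldots,w_k$. The first of these has ratio $H(n_{k-1})$. Since $n_j$ increases with $j$, each later step multiplies the ratio by $1+H(n_j)/\beta$. The last algorithm has width $n_0=1$, so it solves \rsp, with ratio
\begin{equation}\label{eq:ratio}
H(n_{k-1})\prod_{j=0}^{k-2}\left(1+\frac{H(n_j)}{\beta}\right).
\end{equation}
From $f(b)+1\le(b+1)^2$ we get $n_j+1\le2^{2^j}$. Since $H(2^m-1)\le m$, it follows that $H(n_j)\le2^j$. Hence~\eqref{eq:ratio} is at most $\prod_{j=0}^{k-1}2^{j+1}=2^{k(k+1)/2}$.
\end{proof}

This completes the proof of the main theorem. For Theorem~\ref{thm:tight}, observe that $f(b)=(\lceil b/2\rceil+1)(\lfloor b/2\rfloor+1)$. Our widths $1,2,4,9,30,\ldots$ therefore form the same sequence that appears in the known lower bound.

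\begin{fact}[{\cite[Appendix A]{ACS}, adapting~\cite{AC}}]\label{fact:lower}
Fix $k$, $\varepsilon>0$, and a uniform metric with more than $n_{k-1}$ points. For every sufficiently large integer $\beta$, every randomized algorithm for \rsp\ with weights $1,\beta,\ldots,\beta^{k-1}$ has competitive ratio at least $H(n_{k-1})-\varepsilon$.
\end{fact}

\tightthm*

\begin{proof}
The upper bound~\eqref{eq:ratio} tends to $H(n_{k-1})$, and Fact~\ref{fact:lower} is the matching lower bound.
\end{proof}

\section{Concluding Remarks and Open Problems}

The exponent in Theorem~\ref{thm:main} is quadratic because the lightest server pays $H(b)$ again after every movement of a heavier one. Hwang~\cite{Hwang} avoids the corresponding loss in~\cite{BMC} by using exponential weights. We leave open whether that technique, combined with elimination, gives the ratio $O(2^k)$ for \rsp\ with arbitrary weights.

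The revealed pattern tells the algorithm which requests the adversary serves from a single configuration. It would be interesting to eliminate a server without this information, since that could also simplify the known algorithms for weighted $k$-server itself.

\appendix

\section{The Exact Constant in the Dichotomy Theorem}\label{app:dichotomy}

Nothing above depends on this appendix. It shows that elimination also proves the dichotomy theorem of~\cite{BEK}, with $n_{k-1}<2^{2^{k-1}}$ in place of $2^{2^{k+3\log k}}$.

\begin{proposition}
Consider an instance of \rsp\ and an interval $I$ in level $k$ of its pattern. The set of labels that $I$ receives over all feasible labelings is either $U$ or has size at most $n_{k-1}$.
\end{proposition}

\begin{proof}
Take an instance of any width, and the instance $(\cF'_t,\ell'_t)$ derived from it in Algorithm~\ref{alg:main}. By the proof of Lemma~\ref{lem:valid}, deleting level $1$ turns a feasible labeling of the former into one of the latter.

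Conversely, every feasible labeling of the derived instance arises in this way. To see this, let $J$ be a level-$1$ interval of the original pattern, and let $t$ be its last time step. The heavy servers of the labeling stand still throughout $J$ and serve $\cF'_t$. As in Lemma~\ref{lem:serves}, the sets in $\cS_t$ that they miss have a common point. Label $J$ with such a point, or with any point if they miss no set. All sets requested during $J$ are then served.

After $k-1$ eliminations, we obtain an instance of width $n_{k-1}$ with one server, whose feasible labelings are exactly the level-$k$ parts of the original feasible labelings. With one server, different intervals are labeled independently. So the possible labels of $I$ are the points that lie in every set requested during $I$ in this instance. They form all of $U$ if there is no such set, and otherwise there are at most $n_{k-1}$ of them.
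\end{proof}

The constant cannot be lowered, because the construction in~\cite[Section 3.2]{BEK} has a level-$k$ interval with $n_{k-1}$ possible labels (this number is called $n_k$ there).

\end{document}
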